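\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\NP}{\overline{\operatorname{NE}}{}^{\,\mathrm{per}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\tX}{\widetilde{X}}
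\newcommand{\tf}{\widetilde{f}}

\begin{document}

\title[Amplified models of endomorphisms]{Amplified models of endomorphisms of non-uniruled projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a quasi-amplified endomorphism of a normal projective variety $X$. Meng proved that an iterate of $f$ descends birationally to an amplified endomorphism if $X$ is of klt Calabi-Yau type. We prove that $f$ itself descends in this way whenever $X$ is not uniruled, with no hypothesis on the singularities or the canonical divisor of $X$. The resulting variety has canonical singularities and torsion canonical divisor, and it depends only on the birational equivalence class of $f$.

When $X$ is $\Q$-factorial and klt, or $f$ is an automorphism, we give a necessary and sufficient condition for the existence of an amplified model of klt type. Both results rest on a negativity lemma for invariant divisors.
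\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The base field is algebraically closed of characteristic zero. A surjective endomorphism $f$ of a projective variety $X$ is \emph{amplified} (resp.~\emph{quasi-amplified}) if there is a Cartier divisor $D$ with $f^*D-D$ ample (resp.~big); see \cite{KR} and \cite{Men23}. A birational lift of an amplified endomorphism is quasi-amplified. This paper concerns the converse, for which the following result is known.

\begin{theorem}[{Meng \cite[Theorem 1.2]{Men23}}]\label{thm-meng}
Let $f$ be a quasi-amplified endomorphism of $X$, where $(X,\Delta)$ is a projective klt pair with $K_X+\Delta\equiv0$. Then some iterate of $f$ descends, through a sequence of birational contractions of extremal rays, to an amplified endomorphism of a variety of klt Calabi-Yau type.
\end{theorem}

Xie \cite[Theorems 1.4 and 1.5]{Xie25} has since shown that $f$ is quasi-amplified exactly when it is cohomologically hyperbolic, and amplified exactly when all its periodic subvarieties are cohomologically hyperbolic. The problem is therefore to contract the non-hyperbolic periodic subvarieties of a cohomologically hyperbolic map. To our knowledge, Theorem \ref{thm-meng} is still the strongest contraction theorem of this kind in arbitrary dimension (cf.~\cite[Section 7]{MZ}).

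The Calabi-Yau hypothesis is hard to remove for the following reason. A non-uniruled variety with a cohomologically hyperbolic endomorphism can be studied through a minimal model (cf.~\cite{NZ}, \cite{Zh}), but the self-map of that model is a priori only rational. Already for threefolds, a flipping curve with infinite orbit destroys the regularity of an automorphism (cf.~\cite[Section 7]{Les}). We show that such flips are never needed for a quasi-amplified map.

\begin{definition}\label{def-model}
Let $f$ be a surjective endomorphism of a normal projective variety $X$. An \emph{amplified model} of $f$ is a birational morphism $\pi:X\to Y$ onto a normal projective variety with the following properties.
\begin{itemize}
\item[(1)] $\pi\circ f=g\circ\pi$ for an amplified endomorphism $g$ of $Y$.
\item[(2)] Let $h$ be an amplified endomorphism of a projective variety $T$. Then every morphism $\varphi:X\to T$ with $\varphi\circ f^n=h\circ\varphi$ for some $n>0$ factors through $\pi$.
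\end{itemize}
\end{definition}

Our main result is the following.

\begin{theorem}\label{main-nu}
Let $f$ be a quasi-amplified endomorphism of a normal projective variety $X$ which is not uniruled. Then $f$ has an amplified model $\pi:X\to Y$, and the following hold.
\begin{itemize}
\item[(1)] $Y$ has canonical singularities and $K_Y\sim_{\Q}0$.
\item[(2)] Let $h$ be an amplified endomorphism of a projective variety $T$. Then every rational map $\varphi:X\dashrightarrow T$ with $\varphi\circ f^n=h\circ\varphi$ for some $n>0$ is the composite of $\pi$ with a morphism $Y\to T$.
\item[(3)] Up to isomorphism, $g:Y\to Y$ is the only amplified endomorphism of a normal projective variety which is birationally equivalent to $f$.
\end{itemize}
\end{theorem}

In particular, a non-uniruled normal projective variety with an amplified endomorphism has canonical singularities and torsion canonical divisor. For the much smaller class of int-amplified endomorphisms, such a variety is known to be a quasi-\'etale quotient of an abelian variety \cite{Men20}.

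Next we allow $X$ to be uniruled. We use the cone of \emph{periodic classes}
$$\NP(X):=\{\gamma\in\NE(X)\,|\,f^n_*\gamma=\gamma\text{ for some }n>0\}.$$
A pair $(X,\Theta)$ is \emph{sub-klt} if it satisfies the klt condition on discrepancies, where $\Theta$ need not be effective. A variety is \emph{of klt type} if it underlies a klt pair. A closed subset $\Sigma$ is \emph{totally invariant} if $f^{-1}(\Sigma)=\Sigma$.

\begin{theorem}\label{main-cri}
Let $f$ be a quasi-amplified endomorphism of a normal projective variety $X$. Consider the following conditions.
\begin{itemize}
\item[(a)] $f$ has an amplified model of klt type.
\item[(b)] There is a sub-klt pair $(X,\Theta)$ such that the negative part of $\Theta$ is supported in a totally invariant divisor, and $(K_X+\Theta)\cdot\gamma\le0$ for all $\gamma\in\NP(X)$.
\end{itemize}
If $X$ is $\Q$-factorial and klt, or if $f$ is an automorphism, then (a) and (b) are equivalent. In general, (a) implies (b), and (b) implies (a) when $\Theta$ is effective.
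\end{theorem}

The last assertion covers every klt pair with $-(K_X+\Delta)$ nef, and in particular the pairs of Theorem \ref{thm-meng}. Some condition is needed in the uniruled case. In every dimension at least two, there is a quasi-amplified endomorphism of a smooth variety with effective anticanonical divisor, no iterate of which is birationally equivalent to an amplified endomorphism (Example \ref{exa-mcm}). We do not settle the case of log canonical Calabi-Yau pairs (Question \ref{que-lc}).

The new ingredient says that an invariant divisor behaves like an exceptional divisor, before any contraction is known to exist.

\begin{theorem}\label{main-neg}
Let $f$ be a quasi-amplified endomorphism of a normal projective variety $X$. Let $N\not\equiv0$ be a pseudo-effective $\R$-Cartier divisor with $f^*N\equiv N$. Then $N\cdot\gamma<0$ for some $\gamma\in\NP(X)$. In particular, an amplified endomorphism of $X$ fixes no nonzero pseudo-effective divisor class.
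\end{theorem}

For abelian varieties, the last assertion is in \cite[Theorem 1.7]{Men23}.

\begin{remark}
Several tools come from earlier work. The use of invariant curve classes, Lemmas \ref{lem-dual} and \ref{lem-step}(1), and the last paragraph of the proof of Theorem \ref{thm-tech} follow \cite{Men23}. Lemmas \ref{lem-mixed} and \ref{lem-hyp} are versions of results of Xie, \cite[Corollary 3.4]{Xie24} and \cite[Theorem 1.4]{Xie25}. Inequality \eqref{eq-hodge} and Lemma \ref{lem-had} belong to the family of reverse Khovanskii-Teissier inequalities (cf.~\cite{LX}). Proposition \ref{prop-mmp} uses the method of Han, Qi and Zhuang \cite{HQZ} for bounding Cartier indices. Hashizume \cite{Has} has recently used their bound to prove termination for klt pairs with big boundary; we include a short proof of the weaker statement needed here. The push-forward of a boundary in Section \ref{sec-mmp} is as in \cite{FG}, and the lifting of an endomorphism to a log canonical modification is as in \cite{BH}. Abundance is used only in numerical dimension zero, where it is due to Nakayama \cite{Nak}.
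\end{remark}

\section{Preliminaries}

Our terminology for pairs is that of \cite{KM}, except that a klt pair has effective boundary. All pairs have rational coefficients. Results quoted over $\mathbb{C}$ apply by the Lefschetz principle. We put $d:=\dim X$. On a curve, quasi-amplified means $\deg f>1$ and our theorems are immediate, so from Section \ref{sec-neg} onwards we assume $d\ge2$.

Let $f$ be a surjective endomorphism of a projective variety $X$. Then $f$ is finite, and $f^*$ is an automorphism of the real N\'eron-Severi space $\N^1(X)$. Both $f^*$ and its inverse preserve the ample, nef, big and pseudo-effective cones. Dually, $f_*$ maps each of $\NE(X)$ and $\NP(X)$ onto itself. The cone $\NP(X)$ does not change when $f$ is replaced by an iterate.

\begin{lemma}\label{lem-dual}
The following hold.
\begin{itemize}
\item[(1)] $f$ is amplified if and only if $\NP(X)=0$.
\item[(2)] If $f$ is quasi-amplified, some big Cartier divisor vanishes on $\NP(X)$. Otherwise, some $\gamma\in\NP(X)$ is positive on all big classes.
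\item[(3)] A $\Q$-Cartier divisor $D$ which is positive on $\NP(X)\setminus\{0\}$ agrees on $\NP(X)$ with an ample $\Q$-Cartier divisor.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $n>0$ such that $f_*^n$ fixes all periodic vectors of $\N_1(X)$, and let $W$ be the image of $(f^n)^*-\mathrm{id}$. This is a rational subspace of the image of $f^*-\mathrm{id}$, and $\NP(X)=\NE(X)\cap W^\perp$. If $B=f^*M-M$ is ample (resp.~big), then so is $\sum_{i=0}^{n-1}(f^i)^*B\in W$. If $W$ misses the ample (resp.~big) cone, separation of convex sets gives $\gamma\in W^\perp$ which is positive on that cone, and so lies in $\NP(X)$. This proves (1) and (2). Similarly, if $D+W$ misses the ample cone, there is a nonzero $\gamma\in\NP(X)$ with $D\cdot\gamma\le0$. This proves (3).
\end{proof}

We call an equivariant birational morphism of normal projective varieties a \emph{periodic contraction} if every curve contracted by it has periodic class.

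\begin{lemma}\label{lem-per}
Assume that $X$ is normal. Let $\nu:X\to Z$ be an equivariant birational morphism onto a normal projective variety.
\begin{itemize}
\item[(1)] If $C$ is a curve and the cycles $f^n_*C$, $n\ge0$, have bounded degree, then the class of $C$ is periodic.
\item[(2)] If there is a $\nu$-ample divisor $D$ with $f^*D-D$ numerically $\nu$-trivial, then $\nu$ is a periodic contraction.
\item[(3)] If $\nu$ is a periodic contraction, then $X$ has an amplified model if and only if $Z$ has one, and the two models have the same target.
\item[(4)] An amplified model of an iterate $f^n$ is an amplified model of $f$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) There are finitely many classes of effective integral $1$-cycles of bounded degree, and $f_*$ is injective.

(2) Choose $H$ on $Z$ with $D+\nu^*H$ ample. If $C$ is contracted, so are its images, and $(D+\nu^*H)\cdot f^n_*C=D\cdot C$. Now apply (1).

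(3) Let $\varphi:X\to T$ be as in Definition \ref{def-model}. Then $\varphi_*$ maps $\NP(X)$ into $\NP(T)=0$. Thus $\varphi$ contracts the fibres of $\nu$, and it factors through $\nu$ by the rigidity lemma. The assertion follows.

(4) Let $\pi:X\to Y$ be the model, with $\pi\circ f^n=g\circ\pi$. Property (2) of Definition \ref{def-model} is the same for $f$ and $f^n$. Applied to $\pi\circ f$, it gives $g_1$ with $\pi\circ f=g_1\circ\pi$. Since $g_1^n=g$, the map $g_1$ is amplified.
\end{proof}

We shall use Kawamata's bound on the length of extremal rays in the following form. Call a curve \emph{minimal} if it has least degree among the curves on a given extremal ray of $\NE(X)$. By \cite[Theorem 3.7]{KM}, a minimal curve $C$ satisfies
\begin{equation}\label{eq-length}
(K_X+\Delta)\cdot C\ge-2d\quad\text{for every klt pair }(X,\Delta).
\end{equation}

\section{Growth of intersection numbers}

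Let $f$ be a surjective endomorphism of a projective variety $X$. Fix an ample Cartier divisor $L$, and put $L_n:=(f^*)^nL\in\N^1(X)$ for $n\in\Z$.

\begin{definition}
A \emph{Hodge form} of degree $e\ge1$ is a symmetric $e$-linear form $\Phi$ on $\N^1(X)$ with the following properties.
\begin{itemize}
\item[(1)] $\Phi$ is positive on $e$-tuples of ample classes.
\item[(2)] If $e\ge2$ and $D_3,\dots,D_e$ are ample, then $\Phi(\cdot,\cdot,D_3,\dots,D_e)$ has at most one positive eigenvalue.
\item[(3)] $\Phi(f^*D_1,\dots,f^*D_e)=(\deg f)\,\Phi(D_1,\dots,D_e)$ for all $D_1,\dots,D_e$.
\end{itemize}
\end{definition}

By the Hodge index theorem, the intersection form $\Phi_X$ of $X$ is a Hodge form. So is the intersection form of a subvariety $E$ with $f(E)=E$ and $\deg f|_E=\deg f$. For the bilinear form in (2) and ample classes $x,y,z$, we have
\begin{equation}\label{eq-hodge}
(x\cdot x)(y\cdot y)\le(x\cdot y)^2,\qquad (x\cdot y)(z\cdot z)\le2(x\cdot z)(y\cdot z).
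\end{equation}
To see the second inequality, scale so that $z\cdot z=x\cdot z=y\cdot z=1$. Then $x-z$ and $y-z$ lie in the negative semidefinite space $z^\perp$ and have square at least $-1$, so their product is at most $1$.

\begin{lemma}\label{lem-mixed}
Let $\Phi$ be a Hodge form of degree $e$. There are real numbers $a_1\ge\dots\ge a_e$ with sum $\log\deg f$ such that, for integers $n_1\ge\dots\ge n_e$,
$$\log\Phi(L_{n_1},\dots,L_{n_e})=\sum_{i=1}^ea_in_i+o(\max_i|n_i|).$$
\end{lemma}
We call $a_1,\dots,a_e$ the \emph{exponents} of $\Phi$.
\begin{proof}
Denote the left side by $F(n_1,\dots,n_e)$, a symmetric function on $\Z^e$. Fix integers $x\ge z\ge y$, and fix all but $s$ of the arguments. Let $F[p,q]$ be the value of $F$ when $p$ of the remaining arguments equal $x$, $q$ equal $y$, and $s-p-q$ equal $z$. By \eqref{eq-hodge},
\begin{equation}\label{eq-second}
F[p+1,q+1]+F[p,q]-F[p+1,q]-F[p,q+1]\le\log2
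\end{equation}
for $p+q\le s-2$. The sum of these second differences over the rectangle $[0,p)\times[0,q)$ is $F[p,q]+F[0,0]-F[p,0]-F[0,q]$.

For $n\ge0$, let $u_k(n)$ be the value of $F$ with $k$ arguments $n$ and $e-k$ arguments $0$. Take $(x,z,y)=(m+n,n,0)$ and $(s,p,q)=(e,k,e-k)$. Using property (3), we get $u_k(m+n)\le u_k(m)+u_k(n)+O(1)$. Hence $A_k:=\lim u_k(n)/n$ exists in $[-\infty,\infty)$. We have $A_0=0$ and $A_e=\log\deg f$, and $u_k(n)$ is concave in $k$ by \eqref{eq-hodge}. So $A_k$ is finite and concave in $k$. Put $a_k:=A_k-A_{k-1}$. By property (3), the lemma holds when the $n_i$ take at most two values.

Let $G$ be the symmetric function equal to $\sum a_in_i$ on decreasing sequences. For $c\le\min n_i$,
$$G(n_1,\dots,n_e)=cA_e+\int_c^\infty A_{\#\{i\,|\,n_i>t\}}\,dt.$$
In the integral for $G[p,q]$, the integrand depends only on $p$ when $t\ge z$, and only on $q$ when $t<z$. So the second differences of $G$ vanish.

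We now use induction on the number of values taken by the $n_i$, and write $o$ for $o(\max|n_i|)$. Choose three of the values, $x>z>y$, and let $s$ be the total number of their occurrences. By induction, $F-G=o$ on the boundary of the triangle $p,q\ge0$, $p+q\le s$. Thus, for $p+q=s$, the second differences of $F$ over $[0,p)\times[0,q)$ have sum $o$. By \eqref{eq-second}, each of them is $o$. These rectangles contain all the second differences. Summing again gives $F-G=o$ on the whole triangle.
\end{proof}

\begin{lemma}\label{lem-hyp}
If $f$ is quasi-amplified, then no exponent of $\Phi_X$ is zero.
\end{lemma}
\begin{proof}
Choose $D$ with $f^*D-D-L$ big, and $c>0$ with $cL\pm D$ nef. Fix $1\le i\le d$ and $m>0$, and put $h(k):=L_m^{i-1}\cdot L_k\cdot L_{-m}^{d-i}$. A telescoping sum gives $\sum_{|k|<l}h(k)\le c(h(l)+h(-l))$ for every $l>0$. Hence
$$\sum_{|k|\le m}h(k)\ge(1+1/c)^mh(0).$$
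If the $i$-th exponent were zero, Lemma \ref{lem-mixed} would give $h(k)\le e^{o(m)}h(0)$ uniformly for $|k|\le m$. This is a contradiction for large $m$.
\end{proof}

We next construct ample classes which weight the exponents independently. Let $S\subset\R$ be a finite set. Let $\mathcal U\subseteq\R^S$ consist of the functions whose slopes between consecutive points of $S$ increase by more than $1$ at each step. This set is nonempty and open. For $\phi\in\mathcal U$ and $s\in S$, choose an affine function $\ell_s(x)=p_sx+c_s$ with $p_s\in\Z$, $\ell_s\le\phi$ on $S$, and $\ell_s(s)=\phi(s)$. Put
$$T_n^\phi:=\sum_{s\in S}\exp(nc_s)(f^*)^{np_s},\qquad H_n^\phi:=T_n^\phi L.$$
Let $\Phi$ be a Hodge form whose exponents $a_1,\dots,a_e$ lie in $S$. Expanding, and using Lemma \ref{lem-mixed} and the rearrangement inequality, we obtain
\begin{equation}\label{eq-rate}
\lim_{n\to\infty}\frac1n\log\Phi(H_n^{\phi_1},\dots,H_n^{\phi_e})=\max_{\sigma\in\mathfrak S_e}\sum_{i=1}^e\phi_i(a_{\sigma(i)}).
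\end{equation}
When all $\phi_i$ equal $\phi$, this limit is $\Phi\langle\phi\rangle:=\sum_i\phi(a_i)$.

Finally, we need an analogue of Hadamard's determinant inequality.

\begin{lemma}\label{lem-had}
Let $A,A'$ be ample classes and $M$ a big class on a projective variety of dimension $e\ge1$. Then
$$\vol(M)\le2^{e(e-1)/2}\,\frac{\prod_{i=1}^{e}(M\cdot A^{i-1}\cdot A'^{\,e-i})}{\prod_{i=1}^{e-1}(A^i\cdot A'^{\,e-i})}.$$
\end{lemma}
\begin{proof}
By continuity and Fujita approximation \cite[Theorem 11.4.4]{Laz}, we may pass to a birational model and assume that $M$, $A$ and $A'$ are nef and big. Put $c_{j,i}:=M^j\cdot A^i\cdot A'^{\,e-j-i}>0$ and
$$Q_j:=\prod_{i=0}^{e-j-1}c_{j+1,i}\Big/\prod_{i=1}^{e-j-1}c_{j,i}\qquad(0\le j\le e-1).$$
Inequality \eqref{eq-hodge} extends to nef classes and gives $c_{j,i+1}c_{j+2,i}\le2c_{j+1,i+1}c_{j+1,i}$. Multiplying over $0\le i\le e-j-2$, we get $Q_{j+1}\le2^{e-j-1}Q_j$. Now $Q_{e-1}=M^e$, and $Q_0$ is the fraction in the statement.
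\end{proof}

\section{Invariant divisors and proof of Theorem \ref{main-neg}}\label{sec-neg}

In this section, $f$ is a quasi-amplified endomorphism of a normal projective variety $X$, and $\mu:\tX\to X$ is a resolution. For a pseudo-effective $\R$-divisor $D$ on $\tX$ and a big class $H$ on $X$, put
$$\Phi_D(D_1,\dots,D_{d-1}):=D\cdot\mu^*D_1\cdots\mu^*D_{d-1},$$
$$\tau_D(H):=\sup\{t\ge0\,|\,\mu^*H-tD\text{ is pseudo-effective}\}.$$
If $D$ is nef and $H$ is ample, Siu's inequality \cite[Theorem 2.2.15]{Laz} gives
\begin{equation}\label{eq-siu}
\tau_D(H)\ge\frac{H^d}{d\,\Phi_D(H,\dots,H)}.
\end{equation}
The next lemma shows that, for an invariant $D$, this inequality must fail by an exponential factor.

\begin{lemma}\label{lem-key}
Suppose that $\Phi_D=\Phi_1+\dots+\Phi_r$ with $r\ge1$, where the $\Phi_j$ are Hodge forms. Let $S$ be the set of all exponents of $\Phi_X,\Phi_1,\dots,\Phi_r$, and put
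$$\Lambda(\phi):=\Phi_X\langle\phi\rangle-\max_j\Phi_j\langle\phi\rangle.$$
Then there is $\phi\in\mathcal U$ with $\limsup_n\frac1n\log\tau_D(H_n^\phi)<\Lambda(\phi)$.
\end{lemma}
\begin{proof}
On some nonempty open subset $\mathcal U'\subseteq\mathcal U$, the maximum is attained by one fixed $j$. There $\Lambda(\phi)=\sum_sm_s\phi(s)$, where $m_s\in\Z$ is the multiplicity of $s$ as an exponent of $\Phi_X$ minus its multiplicity as an exponent of $\Phi_j$. The two forms have degrees $d$ and $d-1$, and the exponents of each have sum $\log\deg f$. Hence
$$\sum_sm_s=1,\qquad\sum_sm_ss=0.$$
If no $m_s$ were negative, we would have $0\in S$ and $m_0=1$, contrary to Lemma \ref{lem-hyp}. So $m_s<0$ for some $s$.

Take $\phi\in\mathcal U'$, and obtain $\psi\in\mathcal U'$ by slightly increasing the value of $\phi$ at $s$. Then $\phi\le\psi$ and $\Lambda(\psi)<\Lambda(\phi)$. Intersecting with $(\mu^*H_n^\psi)^{d-1}$ gives
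$$\tau_D(H_n^\phi)\le\frac{H_n^\phi\cdot(H_n^\psi)^{d-1}}{\Phi_D(H_n^\psi,\dots,H_n^\psi)}.$$
By \eqref{eq-rate}, the right side is at most $\exp(n\Lambda(\psi)+o(n))$.
\end{proof}

We write $D=P_\sigma(D)+N_\sigma(D)$ for Nakayama's decomposition, where $N_\sigma(D)=\sum_E\sigma_E(D)E$. The functions $\sigma_E$ are subadditive and lower semicontinuous on the pseudo-effective cone, and $P_\sigma(D)$ lies in the closed movable cone \cite[Chapter III, Section 1]{Nak}. Let $\tf$ be the rational self-map of $\tX$ induced by $f$. Write $\tf=q\circ p^{-1}$, where $p,q$ are morphisms from a smooth projective variety and $p$ is birational, and put $\tf^*:=p_*q^*$. Since $f$ is finite, $\mu_*\tf^*=f^*\mu_*$ on divisors.

\begin{proposition}\label{prop-mov}
Let $D$ be a pseudo-effective $\R$-divisor on $\tX$ such that $D\equiv\tf^*D+R$ with $R\ge0$. Then $D\equiv N_\sigma(D)$, and $N_0:=\mu_*N_\sigma(D)$ satisfies $N_0=f^*N_0+\mu_*R$.
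\end{proposition}
\begin{proof}
Let $E'$ be a prime divisor of $X$ with image $E$ and ramification index $l$. We identify both with their strict transforms on $\tX$. Pulling back effective divisors in the classes $D+\epsilon A$, with $A$ ample, and using lower semicontinuity, we find $\sigma_{E'}(\tf^*D)\le l\sigma_E(D)$. So $\sigma_{E'}(D)\le l\sigma_E(D)+\mult_{E'}R$. This means that
$$F:=f^*N_0+\mu_*R-N_0\ge0.$$
Put $P:=P_\sigma(D)$ and $Q:=\mu_*P$. The Weil divisors $Q$ and $f^*Q+F$ have the same intersection number with any $d-1$ Cartier divisors. By the projection formula, $f^*$ preserves this relation. Hence
$$Q\cdot L^{d-1}=(\deg f)^n\,Q\cdot L_{-n}^{d-1}+\sum_{k=0}^{n-1}(f^k)^*F\cdot L^{d-1}.$$
The first term on the right is nonnegative. If $F\ne0$, each term of the sum is at least the smallest positive coefficient of $F$, which is impossible for large $n$. So $F=0$. It follows also that $\Phi_P$ has property (3) of a Hodge form.

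The class of $P$ is a limit of positive multiples of big linear systems without fixed components. A general member of such a system is prime, so $\Phi_P$ has property (2). Such a system is also the push-forward of a free system on a higher model. Applying Siu's inequality there, pushing forward and taking the limit, we see that \eqref{eq-siu} holds for $P$.

Suppose that $P\not\equiv0$. Then $\tau_P(L)<\infty$, so $\Phi_P(L,\dots,L)>0$ by \eqref{eq-siu}. Thus $\Phi_P$ is a Hodge form. Now \eqref{eq-siu} and \eqref{eq-rate} give $\liminf\frac1n\log\tau_P(H_n^\phi)\ge\Lambda(\phi)$ for all $\phi\in\mathcal U$. This contradicts Lemma \ref{lem-key}.
\end{proof}

\begin{proposition}\label{prop-neg}
Let $N$ be an $\R$-Cartier divisor on $X$ with $\mu^*N\equiv D$ for some $D\ge0$. Suppose that $N_0:=\mu_*D$ is nonzero and $f^*N_0=N_0$. Then there are a component $E$ of $N_0$ and a class $\gamma\in\NP(X)$ such that $N\cdot\gamma<0$, and $M\cdot\gamma\ge0$ for every $M\in\N^1(X)$ with $M|_E$ pseudo-effective.
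\end{proposition}
\begin{proof}
Write $N_0=\sum_jn_jE_j$ with $n_j>0$. After iteration, $f^*E_j=E_j$ for all $j$, and so $\deg f|_{E_j}=\deg f$. Therefore $\Phi_D=\sum_j\Phi_j$, where $\Phi_j$ is $n_j$ times the intersection form of $E_j$ and is a Hodge form. Take $\phi$ from Lemma \ref{lem-key}, and write $H_n:=H_n^\phi$ and $\tau:=\tau_D$. We assume that the conclusion fails and derive a contradiction.

\emph{Step 1: slicing the volume.} Choose a big divisor $B$ which vanishes on $\NP(X)$, scaled so that $B-L$ is big. Choose $c>0$ with $cL-B$ and $cL\pm N$ nef. Put $B_n:=T_n^\phi B$. Then $B_n$ vanishes on $\NP(X)$, the class $B_n-H_n$ is big, and $cH_n-B_n$ is nef. Thus
$$H_n^d\le\vol(B_n),\qquad\tau(B_n)\le c\,\tau(H_n)\le\exp(\theta n)$$
for some constant $\theta$ and all $n\ge1$.

By \cite[Theorems A and B]{BFJ}, the volume is of class $C^1$ on the big cone of $\tX$. Its derivative in the direction of a prime divisor is $d$ times the restricted volume, hence at most $d$ times the volume of the restricted class. A class pulled back from $X$ has volume zero on every $\mu$-exceptional divisor. Integrating along $\mu^*B_n-tD\equiv\mu^*(B_n-tN)$, we get
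\begin{equation}\label{eq-slice}
H_n^d\le d\sum_jn_j\int_0^{\tau(B_n)}\vol\big((B_n-tN)|_{E_j}\big)\,dt.
\end{equation}

\emph{Step 2: the components which contribute.} Let $E=E_j$, and suppose that $(B_n-tN)|_E$ is big for some $n$ and some $t\ge0$. If $f|_E$ were not quasi-amplified, Lemma \ref{lem-dual} would give a class in $\NP(E)$ which is positive on the big cone of $E$. Its image $\gamma\in\NP(X)$ would satisfy $0<(B_n-tN)\cdot\gamma=-tN\cdot\gamma$, and the conclusion would hold. So $f|_E$ is quasi-amplified. By Lemma \ref{lem-hyp}, the exponents $b_1\ge\dots\ge b_e$ of $\Phi_j$ are nonzero, where $e=d-1$.

\emph{Step 3: bounding the slices.} For such an $E$, we claim that
\begin{equation}\label{eq-claim}
\vol\big((B_n-tN)|_E\big)\le\exp\big(n\Phi_j\langle\phi\rangle+o(n)\big)
\end{equation}
uniformly for $0\le t\le\exp(\theta n)$. Choose a positive integer $l\ge\max_s|p_s|$ with $\theta-l|b_i|\le\phi(b_i)$ for all $i$. Put
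$$m:=ln,\qquad\Omega_i:=L_m^{i-1}\cdot L_{-m}^{e-i}\cdot E,\qquad w_i:=\sum_{k<i}b_k-\sum_{k>i}b_k.$$
By Lemma \ref{lem-mixed}, $L_k\cdot\Omega_i=\exp(mw_i+kb_i+o(n))$ for $|k|\le m$. In particular,
$$H_n\cdot\Omega_i=\exp\big(mw_i+n\phi(b_i)+o(n)\big).$$
Since $f^*N_0=N_0$, the classes $f^*N$ and $N$ have the same intersection number with any $d-1$ Cartier divisors. So $f^*N\equiv N$ by the Hodge index theorem. Hence $cL_k\pm N$ is nef for all $k$. Taking $k=m$ or $k=-m$, we find
$$|N\cdot\Omega_i|\le\exp\big(mw_i-m|b_i|+o(n)\big).$$
By the choice of $l$,
$$(B_n-tN)\cdot\Omega_i\le cH_n\cdot\Omega_i+t|N\cdot\Omega_i|\le\exp\big(mw_i+n\phi(b_i)+o(n)\big).$$
Lemma \ref{lem-mixed} also gives
$$\prod_{i=1}^{e-1}(L_m^i\cdot L_{-m}^{e-i}\cdot E)=\exp\Big(m\sum_{k=1}^e(e+1-2k)b_k+o(n)\Big),$$
and $\sum_k(e+1-2k)b_k=\sum_iw_i$. Now \eqref{eq-claim} follows from Lemma \ref{lem-had} with $A=L_m|_E$ and $A'=L_{-m}|_E$.

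The other components contribute zero to \eqref{eq-slice}. Combining \eqref{eq-rate}, \eqref{eq-slice} and \eqref{eq-claim}, we get $\liminf\frac1n\log\tau(H_n)\ge\Lambda(\phi)$. This contradicts the choice of $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-neg}]
Proposition \ref{prop-mov}, applied to $\mu^*N$ with $R=0$, gives $\mu^*N\equiv D\ge0$ with $f^*\mu_*D=\mu_*D$. If $\mu_*D=0$, then $D$ is $\mu$-exceptional and numerically $\mu$-trivial. Then $D=0$ by \cite[Lemma 3.39]{KM}, contrary to $N\not\equiv0$. So Proposition \ref{prop-neg} applies. The last assertion follows from Lemma \ref{lem-dual}(1).
\end{proof}

\section{Equivariant contractions and proof of Theorem \ref{main-cri}}\label{sec-mmp}

Until the end of the proof of Theorem \ref{thm-tech}, $(X,\Delta)$ is a projective klt pair and $f$ is a quasi-amplified endomorphism of $X$. We do not require $X$ to be $\Q$-factorial or $\Delta$ to be invariant. Fix a big divisor $B$ which vanishes on $\NP(X)$, and write $B\sim_{\Q}A+E$ with $A$ ample and $E\ge0$. A \emph{periodic ray} is an extremal ray of $\NE(X)$ which is contained in $\NP(X)$.

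\begin{lemma}\label{lem-cone}
There are finitely many $(K_X+\Delta)$-negative periodic rays $R_j$, and
$$\NP(X)=\NP(X)_{K_X+\Delta\ge0}+\sum_jR_j.$$
\end{lemma}
\begin{proof}
Choose $\epsilon>0$ with $(X,\Delta+\epsilon E)$ klt. The divisor $D:=K_X+\Delta+\epsilon E+\epsilon A$ agrees with $K_X+\Delta$ on $\NP(X)$. By the cone theorem, there are finitely many $D$-negative extremal rays. Moreover, any $\gamma\in\NP(X)$ can be written as $\gamma'+\sum a_jC_j$, where $\gamma'\in\NE(X)_{D\ge0}$, $a_j>0$, and the curves $C_j$ span such rays. The orbit of $\gamma$ is finite, so the cycles $f^n_*C_j$ have bounded degree. By Lemma \ref{lem-per}(1), the classes $C_j$ are periodic, and hence so is $\gamma'$.
\end{proof}

Let $R$ be one of these rays, and replace $f$ by an iterate which fixes $R$ pointwise. Let $\nu:X\to Z$ be the contraction of $R$. By the rigidity lemma, $f$ descends to an endomorphism $g$ of $Z$. Since the big divisor $B$ descends to $Z$, the morphism $\nu$ is birational. It is thus a periodic contraction.

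Let $\nu^+:X^+\to Z$ be the log canonical model of $(X,\Delta)$ over $Z$, which exists by \cite[Theorem 1.2]{BCHM}. As $-(K_X+\Delta)$ is $\nu$-ample, $\nu^+$ is small, possibly an isomorphism, and $(X^+,\Delta^+)$ is klt. Every $\Q$-Cartier divisor on $X$ is the sum of a multiple of $K_X+\Delta$ and a pullback from $Z$. So its transform on $X^+$ is $\Q$-Cartier, and we obtain a linear map $\N^1(X)\to\N^1(X^+)$. This map is injective when $\nu$ is small. We call $X\dashrightarrow X^+$ a \emph{periodic step}.

\begin{lemma}\label{lem-step}
In this situation, the following hold.
\begin{itemize}
\item[(1)] $\nu_*\NP(X)=\NP(Z)$.
\item[(2)] $g$ lifts to a surjective endomorphism $f^+$ of $X^+$, and $\nu^+$ is a periodic contraction.
\item[(3)] Suppose that $M\in\N^1(X)$ is zero on $R$ and nonnegative (resp.~zero) on $\NP(X)$. Then its transforms are nonnegative (resp.~zero) on $\NP(Z)$ and $\NP(X^+)$. In particular, $g$ and $f^+$ are quasi-amplified.
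\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $x\in\NE(Z)$ with $g^n_*x=x$. We have $\nu_*\NE(X)=\NE(Z)$ by \cite[Corollary 3.22]{FL}, so $x=\nu_*y$ for some $y\in\NE(X)$. The class $z:=f^n_*y-y$ lies on the line spanned by $R$, and so it is fixed by $f_*$. Hence $y+kz=(f_*)^{nk}y\in\NE(X)$ for all $k\in\Z$. This forces $z=0$.

(2) Put $D:=K_X+\Delta$. The divisor $f^*D-D$ is zero on $R$, so it is the pullback of a $\Q$-Cartier divisor $M_Z$ on $Z$. Since $f$ and $g$ are finite, $g^*\nu_*D=\nu_*f^*D=\nu_*D+M_Z$. Let $X'$ be the normalization of $X^+$ in the extension of function fields defined by $g$. It has a finite morphism to $X^+$ and a small birational morphism to $Z$. The strict transform of $g^*\nu_*D$ on $X'$ is the pullback of $K_{X^+}+\Delta^+$, which is ample over $Z$. Hence the strict transform of $\nu_*D$ is ample over $Z$ as well, and $X'\cong X^+$ over $Z$. This gives $f^+$. It also shows that Lemma \ref{lem-per}(2) applies to $K_{X^+}+\Delta^+$.

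(3) The class $M$ and its transform on $X^+$ are pulled back from the same class on $Z$. Now use (1) and $\nu^+_*\NP(X^+)\subseteq\NP(Z)$. For the last assertion, take $M=B$ and use Lemma \ref{lem-dual}(2).
\end{proof}

\begin{proposition}\label{prop-mmp}
After replacing $f$ by an iterate, there is a finite sequence of periodic steps $X\dashrightarrow X'$ such that $K_{X'}+\Delta'$ is nonnegative on $\NP(X')$.
\end{proposition}
\begin{proof}
Suppose not. In this proof, a \emph{model} is a variety reached from $X$ by finitely many periodic steps. By Lemma \ref{lem-cone}, every model admits a further step. The Picard number of a small $\Q$-factorialization drops when a divisor is contracted, is constant under small steps, and bounds the Picard number of the model. Replace $X$ by a model which minimizes the former number and, subject to this, maximizes the latter. Then all further steps are small and identify the spaces $\N^1$. We use the same letter for a divisor and its transforms, and put $D:=K_X+\Delta$.

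\emph{Step 1: Cartier indices are bounded on all models.} Choose a rational $c>0$ with $D+cB$ big, and put $G:=\alpha(D+cB)$ for a small rational $\alpha>0$. On a fixed log resolution, the multiplicities of the pullbacks of all effective divisors $G'\sim_{\Q}G$ are $O(\alpha)$. So we may assume that $(X,\Delta+G')$ is klt for all such $G'$. We have $D+G'\sim_{\Q}(1+\alpha)D+\alpha cB$, and every step is $B$-trivial. Hence the discrepancies of $(X,\Delta+G')$ do not decrease, and the same uniform klt property holds on every model $V$.

Let $v$ be a valuation centred at a closed point $x\in V$, with finite log discrepancy $a(v)$ for $(V,\Delta)$. If $s>a(v)$, no nonzero section of a Cartier multiple $mG$ vanishes to order $ms$ along $v$. Counting dimensions gives $a(v)^d\vol(v)\ge\vol(G)$. Thus the local volume $\widehat{\vol}(x,V,\Delta):=\inf_va(v)^d\vol(v)$ is at least $\vol(G)$, which is independent of $V$. By \cite[Corollary 1.4]{XZ}, the Cartier index at $x$ of any $\Q$-Cartier Weil divisor is at most $d^d/\widehat{\vol}(x,V,\Delta)$. This gives the bound.

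\emph{Step 2: only finitely many rays occur.} Write $G\sim_{\Q}\sum_jG_j$, where the $G_j$ are effective, $\Q$-Cartier, and span $\N^1(X)$. Let $C$ be a minimal curve on a $D$-negative periodic ray of a model $V$. Each pair $(V,\Delta+G_j)$ is klt, so $G_j\cdot C\ge-2d$ by \eqref{eq-length}. Also $\sum_jG_j\cdot C=\alpha D\cdot C<0$. So the numbers $G_j\cdot C$ are bounded, and their denominators are bounded by Step 1. Therefore these curves define only finitely many linear forms on $\N^1(X)$.

\emph{Step 3: scaling.} Choose an ample class $H$ whose coordinates in a rational basis of $\N^1(X)$ are linearly independent over $\Q$. Put $X_0:=X$, and choose $t_0>0$ with $D+t_0H$ ample. Suppose that $t_i>0$ and that $D+t_iH$ is nonnegative on $\NP(X_i)$. Then $H$ is positive on the $D$-negative periodic rays of $X_i$. Let $t_{i+1}\in(0,t_i]$ be the maximum of $-(D\cdot C)/(H\cdot C)$ over these rays, attained by a minimal curve $C_i$. By Lemma \ref{lem-cone}, $D+t_{i+1}H$ is nonnegative on $\NP(X_i)$. Let $X_i\dashrightarrow X_{i+1}$ be the step defined by $C_i$. By Lemma \ref{lem-step}(3), $D+t_{i+1}H$ is nonnegative on $\NP(X_{i+1})$, so we may continue.

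By Step 2, $t_{i+1}=t_{i+2}$ for some $i$. The rational linear form $(D\cdot C_i)C_{i+1}-(D\cdot C_{i+1})C_i$ then vanishes on $H$, and so it is zero. Thus $C_{i+1}$ is a positive multiple of $C_i$ as a linear form. But a flipped curve on $X_{i+1}$ is a negative multiple of $C_i$. This contradicts the projectivity of $X_{i+1}$.
\end{proof}

\begin{theorem}\label{thm-tech}
Let $N$ and $M$ be effective $\Q$-Cartier divisors without common components, with $f^*N=N$. Put $\Theta:=\Delta+M-N$. Suppose that $(X,\Theta)$ is sub-klt and that $K_X+\Theta$ vanishes on $\NP(X)$. Then $f$ has an amplified model $\pi:X\to Y$, we have $\pi_*N=0$, and $(Y,\pi_*\Theta)$ is klt.
\end{theorem}
\begin{proof}
By Lemma \ref{lem-per}, we may replace $f$ by an iterate and pass along periodic contractions in either direction. Apply Proposition \ref{prop-mmp} to $(X,\Delta)$. Each step is $(K_X+\Theta)$-trivial, hence crepant for $(X,\Theta)$. The transform of divisors commutes with pullback by the endomorphisms. Together with Lemma \ref{lem-step}, this shows that all the hypotheses are preserved. So we may assume that
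$$(N-M)\cdot\gamma=(K_X+\Delta)\cdot\gamma\ge0\quad\text{for all }\gamma\in\NP(X).$$
The restriction of $M$ to each component of $N$ is effective. If $N\ne0$, Proposition \ref{prop-neg} with $D=\mu^*N$ gives a periodic class $\gamma$ with $N\cdot\gamma<0\le M\cdot\gamma$, a contradiction. So $N=0$, and $(X,\Theta)$ is a klt pair.

Suppose that $f$ is not yet amplified. For small $\epsilon>0$, the pair $(X,\Theta+\epsilon E)$ is klt, and $K_X+\Theta+\epsilon E$ agrees with $-\epsilon A$ on $\NP(X)\ne0$. Lemma \ref{lem-cone} gives a periodic ray which is negative for this pair. Its contraction $\nu:X\to Z$ is crepant for $(X,\Theta)$, so $(Z,\nu_*\Theta)$ is klt. By Lemma \ref{lem-step}(3), the induced endomorphism is quasi-amplified and $K_Z+\nu_*\Theta$ vanishes on $\NP(Z)$. Replace $X$ by $Z$ and repeat. The Picard number drops each time, so we reach an amplified endomorphism, which is its own amplified model.
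\end{proof}

\begin{proof}[Proof of Theorem \ref{main-cri}]
Suppose that $\pi:X\to Y$ is an amplified model and $(Y,\Delta_Y)$ is klt. Define $\Theta$ by $K_X+\Theta=\pi^*(K_Y+\Delta_Y)$. This divisor vanishes on $\NP(X)$, and the negative part of $\Theta$ is $\pi$-exceptional. The union of the exceptional prime divisors is totally invariant because $f$ and $g$ are finite. So (a) implies (b).

Now assume (b). We can always enlarge $\Theta$ so that $K_X+\Theta$ vanishes on $\NP(X)$. Indeed, let $B\sim_{\Q}A+E$ be as above. For small $\epsilon>0$, the pair $(X,\Theta+\epsilon E)$ is sub-klt, and $-(K_X+\Theta+\epsilon E)$ is positive on $\NP(X)\setminus\{0\}$. By Lemma \ref{lem-dual}(3), this divisor agrees on $\NP(X)$ with an ample $\Q$-divisor $H$. Choose $H$ effective and general with small coefficients, and replace $\Theta$ by $\Theta+\epsilon E+H$. If $\Theta$ is effective, we conclude by Theorem \ref{thm-tech} with $M=N=0$.

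Suppose that $X$ is $\Q$-factorial and klt. After iteration, each component $F$ of the totally invariant divisor in (b) satisfies $f^*F=q_FF$. We first remove the negative coefficients along those $F$ with $q_F>1$. Let $R_n$ be the ramification divisor of $f^n$, and put
$$\Theta_n:=(\deg f)^{-n}f^n_*(\Theta+R_n).$$
Then $K_X+\Theta_n\sim_{\Q}(\deg f)^{-n}f^n_*(K_X+\Theta)$ has class $(f^*)^{-n}(K_X+\Theta)$, so it is nonpositive on $\NP(X)$. On a Galois closure of $f^n$, the crepant pullback of $(X,\Theta_n)$ from the target is the average of the conjugates of the crepant pullback of $(X,\Theta)$ from the source. Hence $(X,\Theta_n)$ is sub-klt by \cite[Proposition 5.20]{KM}. The coefficient of $F$ in $\Theta_n$ is $1-q_F^{-n}(1-\mult_F\Theta)$, and all other coefficients are nonnegative. Replace $\Theta$ by $\Theta_n$ for large $n$, and then enlarge it as above. Its negative part $N$ now satisfies $f^*N=N$. Apply Theorem \ref{thm-tech} with $\Delta=0$ and with $M$ the positive part of $\Theta$.

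Finally, suppose that $f$ is an automorphism. A functorial resolution $\mu:\tX\to X$ is a sequence of blow-ups of invariant centres \cite[Theorem 3.36]{Kol}, so it carries an invariant $\mu$-ample divisor. It is a periodic contraction by Lemma \ref{lem-per}(2). The crepant pullback of $(X,\Theta)$ satisfies (b) on $\tX$. The previous case and Lemma \ref{lem-per}(3) complete the proof.
\end{proof}

\section{The non-uniruled case and proof of Theorem \ref{main-nu}}

The uniqueness statements come from the following lemma.

\begin{lemma}\label{lem-rigid}
Let $g$ be an amplified endomorphism of a klt projective variety $Y$ with $K_Y\sim_{\Q}0$. Then every equivariant birational morphism $\rho:Y\to T$ onto a normal projective variety is an isomorphism.
\end{lemma}
\begin{proof}
Let $H$ be ample on $T$, and write $\rho^*H\sim_{\Q}A+D$ with $A$ ample and $D\ge0$. Choose $\epsilon>0$ with $(Y,\epsilon D)$ klt. The ramification divisor of $g$ is numerically trivial, hence zero. So $(Y,\epsilon(g^n)^*D)$ is klt for all $n$, by \cite[Proposition 5.20]{KM}.

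If $\rho$ is not an isomorphism, then $\rho^*H$ vanishes on some extremal ray of $\NE(Y)$. This ray is $(K_Y+\epsilon D)$-negative, so it contains a minimal curve $C$. All images of $C$ are contracted by $\rho$. Therefore \eqref{eq-length} gives
$$\epsilon A\cdot g^n_*C=-\epsilon(g^n)^*D\cdot C\le2\dim Y.$$
By Lemma \ref{lem-per}(1), the class of $C$ is periodic. This contradicts Lemma \ref{lem-dual}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-nu}]
\emph{Step 1: an invariant pluricanonical form.} Let $\tX\to X$ be a resolution. Since $X$ is not uniruled, $K_{\tX}$ is pseudo-effective \cite[Corollary 0.3]{BDPP}. The ramification formula gives $K_{\tX}\sim\tf^*K_{\tX}+R$ with $R\ge0$. By Proposition \ref{prop-mov}, $K_{\tX}\equiv N_\sigma(K_{\tX})$, that is, $K_{\tX}$ has numerical dimension zero. Hence $\kappa(\tX)=0$ by \cite[Chapter V, Corollary 4.9]{Nak}. Choose a nonzero $\omega\in H^0(\tX,mK_{\tX})$ for some $m>0$. This space is one-dimensional, so $f^*\omega$ is a nonzero constant multiple of $\omega$.

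For a prime divisor $E$ over $X$, put $a(E):=1+\ord_E(\omega)/m\ge1$. If $f$ maps $E'$ to $E$ with ramification index $l$, then
\begin{equation}\label{eq-a}
a(E')=l\,a(E).
\end{equation}
Let $\Sigma$ be the union of the prime divisors on $X$ with $a(E)>1$. Then $f^{-1}(\Sigma)\subseteq\Sigma$ by \eqref{eq-a}. Counting components gives $f^{-1}(\Sigma)=\Sigma$.

\emph{Step 2: an equivariant klt modification.} For a normal projective birational model $V\to X$, let $\Gamma_V$ be the reduced divisor formed by the strict transform of $\Sigma$ and all exceptional prime divisors. Put
$$G_V:=\sum_{E\subseteq\Gamma_V}a(E)E=\tfrac1m\operatorname{div}_V(\omega)+\Gamma_V\sim_{\Q}K_V+\Gamma_V.$$
Take $\tX$ to be a log resolution of $(X,\Sigma)$. For a small rational $\epsilon>0$, the pair $(\tX,\Gamma_{\tX}-\epsilon G_{\tX})$ is klt, with log canonical divisor $\Q$-linearly equivalent to $(1-\epsilon)G_{\tX}$. By \cite[Theorem 1.2]{BCHM}, it has a log canonical model $\nu:V\to X$ over $X$. This is also the log canonical model of $(\tX,\Gamma_{\tX})$ over $X$. Thus $(V,\Gamma_V-\epsilon G_V)$ is klt, and
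\begin{equation}\label{eq-lc}
(V,\Gamma_V)\text{ is log canonical and }G_V\text{ is ample over }X.
\end{equation}
Condition \eqref{eq-lc} determines $V$. Indeed, for any resolution $W\to V$, the divisor $G_W$ exceeds the pullback of $G_V$ by an effective exceptional divisor. So $V$ is the ample model of $G_W$ over $X$, and two such models have a common resolution.

Let $u:V'\to V$ be the normalization of $V$ in the extension of function fields defined by $f$. There is a birational morphism $\nu':V'\to X$ with $\nu\circ u=f\circ\nu'$. As $f$ is finite and $\Sigma$ is totally invariant, $u^{-1}(\Gamma_V)=\Gamma_{V'}$. By \eqref{eq-a}, $u^*G_V=G_{V'}$, which says that $(V',\Gamma_{V'})$ is the crepant pullback of $(V,\Gamma_V)$. By \cite[Proposition 5.20]{KM}, $V'$ satisfies \eqref{eq-lc}. So $V'\cong V$ over $X$, and $f$ lifts to an endomorphism $f_V$ of $V$ with $f_V^*G_V=G_V$. This lift is quasi-amplified, and $\nu$ is a periodic contraction by Lemma \ref{lem-per}(2).

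\emph{Step 3: the model.} On $V$, put
$$\Delta:=\Gamma_V-\epsilon G_V,\qquad N:=(1-\epsilon)G_V,\qquad M:=0.$$
Then $\Theta=\Delta-N=-\frac1m\operatorname{div}_V(\omega)$, so $K_V+\Theta\sim_{\Q}0$. The log discrepancies of $(V,\Theta)$ are the numbers $a(E)\ge1$. Theorem \ref{thm-tech} gives an amplified model $V\to Y$, and Lemma \ref{lem-per}(3) gives an amplified model $\pi:X\to Y$. The push-forward of $\Theta\le0$ to $Y$ is effective, hence zero. So $\operatorname{div}_Y(\omega)=0$ and $mK_Y\sim0$. The log discrepancies of $Y$ are again the numbers $a(E)$, so $Y$ is canonical. This proves (1).

\emph{Step 4: uniqueness.} Let $\varphi$ be as in (2), and let $X'$ be the normalization of its graph. The map $f^n\times h$ induces a quasi-amplified endomorphism of $X'$. By Steps 1--3, it has an amplified model $Y'$, which is canonical with $K_{Y'}\sim_{\Q}0$. Both $X'\to T$ and $X'\to Y$ factor through $Y'$. The morphism $Y'\to Y$ is an isomorphism by Lemma \ref{lem-rigid}, which proves (2). If $\varphi$ is birational and $T$ is normal, then $Y\to T$ is an isomorphism by the same lemma. This proves (3).
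\end{proof}

\section{A uniruled example}

We now show that Theorem \ref{main-nu} does not extend to all projective varieties. The surface below is McMullen's. The obstruction, restriction to $\Pic^0$ of a periodic curve, is classical and is studied in the appendix of \cite{CD}; we claim no novelty for the surface case. (The cusp matters: the projectivity assertion in Theorem 9.4 of a preprint version of \cite{CD} does not hold for this cuspidal periodic curve.)

\begin{example}\label{exa-mcm}
We work over $\mathbb C$. By \cite[Theorem 1.1 and Section 7]{McM}, there is a blow-up $S$ of $\mathbb P^2$ at ten distinct smooth points $p_1,\dots,p_{10}$ of a cuspidal cubic, with an automorphism $F$ having the following properties. It preserves the strict transform $C\in|-K_S|$ of the cubic, and its characteristic polynomial on the lattice $K_S^\perp\subset\Pic(S)$ is Lehmer's irreducible polynomial of degree ten.

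The map $F^*-\mathrm{id}$ is invertible on $K_S^\perp\otimes\Q$. This space has signature $(1,9)$, so it contains a big class. Hence $F$ is quasi-amplified. The restriction map $K_S^\perp\to\Pic^0(C)\cong\mathbb C$ is nonzero because $\mathcal O_C(p_1-p_2)$ is nontrivial. Its kernel is saturated and $F^*$-invariant, hence zero.

Suppose that an iterate of $F$ is birationally equivalent to an amplified endomorphism $h$ of a projective surface $T$. We may normalize $T$, and then $h$ is an automorphism. The normalized graph of $S\dashrightarrow T$ contains finitely many curves contracted over $S$, and they are permuted. As in Lemma \ref{lem-per}(3), it follows that $S\to T$ is a morphism which contracts $C$. The pullback of an ample line bundle is then a nonzero element of $K_S^\perp$ with trivial restriction to $C$. This is a contradiction.

For $d>2$, let $A$ be an abelian variety of dimension $d-2$, and put $f:=F\times[2]$ on $X:=S\times A$. Then $f$ is quasi-amplified and $-K_X$ is effective. Suppose that an iterate of $f$ is birationally equivalent to an amplified endomorphism. Periodic points of $[2]$ are dense, so some periodic fibre $S\times\{a\}$ meets the open set on which the equivalence is an isomorphism. The closure of its image is a periodic surface, and the restriction of an amplified endomorphism is amplified. This contradicts the previous paragraph.
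\end{example}

The Calabi-Yau pair $(S,C)$ is not log canonical. Theorem \ref{main-cri} and Example \ref{exa-mcm} therefore leave the following case open.

\begin{question}\label{que-lc}
Let $(X,\Delta)$ be a projective log canonical pair with $K_X+\Delta\equiv0$. Does every quasi-amplified endomorphism of $X$ have an amplified model?
\end{question}

\end{document}
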